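\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\sr}[1]{\mathscr{#1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Generalized theta functions and Prym varieties]{Generalized theta functions of all levels as theta functions on Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the abelianization theorem of Beauville, Narasimhan and Ramanan from level one to all levels. In every rank, the generalized theta functions of level $k$ are exactly the classical theta functions of order $k$ on the Prym variety of a general, sufficiently ramified spectral curve that have prescribed multiplicities along some Brill--Noether loci. In rank two, for every sufficiently ramified double cover, it is enough to prescribe the multiplicity at $2^{2g}$ points.
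\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth projective complex curve of genus $g\geqslant2$ and let $r\geqslant 2$. Denote by $\sr{SU}_Y(r)$ the moduli stack of rank $r$ bundles with trivialized determinant, by $\al{SU}_Y(r)$ the moduli space of semistable ones, and by $\al D$ the determinant bundle. The space of generalized theta functions of level $k$ is
$$\al V_r(k)=H^0(\sr{SU}_Y(r),\al D^k)=H^0(\al{SU}_Y(r),\al D^k).$$
By \cite{BL} it is a space of conformal blocks.

Let $\pi:X\to Y$ be a smooth spectral curve of degree $r$ in the total space of a line bundle $\Delta$ of positive degree. The variety
$$P=\{N\in\Pic(X)\;|\;\det\pi_*N\cong\al O_Y\}$$
is a translate of the Prym variety of $\pi$. Under $N\mapsto\pi_*N$, the bundle $\al D$ pulls back to the restriction $\Theta$ of the Riemann theta bundle. Beauville, Narasimhan and Ramanan \cite{BNR} used this map to identify $\al V_r(1)$ with $H^0(P,\Theta)$.

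Zelaci \cite{Z1,Z2} carried their method over to anti-invariant bundles, again at level one. His identification of generalized theta functions with twisted conformal blocks holds at all levels, and it has since been extended to parahoric group schemes \cite{HK,DHG}. Identifications with \emph{classical} theta functions have remained confined to low levels; see \cite{B1,GP,OP} for levels two and four in rank two. The problem for arbitrary level goes back to the abelianization programme of Atiyah and Hitchin \cite{At,Hi}, and to Beauville's question whether generalized theta functions can be described as actual functions \cite{B2}. An analytic approach in rank two, different from the one below, was proposed in \cite{Yo}.

For large $k$ the space $H^0(P,\Theta^k)$ is much bigger than $\al V_r(k)$, so the problem is to recognize a subspace. For $m\geqslant1$ consider the closed subset
$$W_m=\{N\in P\;|\;\pi_*N\text{ has a subsheaf of degree at least }m\}.$$
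Our main result says that ordinary multiplicities along these loci are the only conditions.

\begin{theo}\label{main1}
Assume that $\deg\Delta$ is large enough, in terms of $Y$ and $r$ only, and that $X$ is general. Then for every $k\geqslant 0$ the pullback gives an isomorphism
$$\al V_r(k)\cong\left\{s\in H^0(P,\Theta^k)\;\middle|\;\begin{array}{l}\operatorname{mult}_N(s)\geqslant km\text{ for all }N\in W_m\\ \text{and }1\leqslant m\leqslant (r-1)(g-1)\end{array}\right\}.$$
\end{theo}

In rank two the vector bundles can be removed from the right hand side altogether. Let $\pi:X\to Y$ be a double cover with $4d$ branch points, so that $\pi_*\al O_X=\al O_Y\oplus\Delta^{-1}$ with $\deg\Delta=2d$. Then $P=\Nm^{-1}(\Delta)$ is a translate of the variety of anti-invariant line bundles. It contains the $2^{2g}$ points $\pi^*\xi$ with $\xi^2\cong\Delta$, which we call the \emph{special points}.

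\begin{theo}\label{main2}
There is an integer $d_0$, depending only on $g$, such that for every double cover with $d\geqslant d_0$ and every $k\geqslant0$ the pullback gives an isomorphism
$$\al V_2(k)\cong\{s\in H^0(P,\Theta^k)\;|\;s\text{ has multiplicity}\geqslant kd\text{ at each special point}\}.$$
\end{theo}

Both isomorphisms respect products. Together with the Verlinde formula \cite{Th}, Theorem \ref{main2} gives the following.

\begin{coro}
Let $d\geqslant d_0$, and let $\hat P$ be the blow-up of $P$ at the special points, with exceptional divisor $\al E$. Then
$$\al{SU}_Y(2)\cong\operatorname{Proj}\bigoplus_{k\geqslant0}H^0\big(\hat P,k(\Theta-d\al E)\big),$$
$$h^0\big(\hat P,k(\Theta-d\al E)\big)=\Big(\frac{k+2}{2}\Big)^{g-1}\sum_{i=1}^{k+1}\Big(\sin\frac{i\pi}{k+2}\Big)^{2-2g}.$$
\end{coro}

The closest earlier statement that we know is due to Bertram and Thaddeus \cite{Be,Th}. They describe rank two theta functions as polynomials on a space of extensions with prescribed multiplicity along the curve. Our results are modelled on theirs, and their extension spaces appear in the proofs.

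We do not treat the case $\Delta=K_Y$, or the twisted conformal blocks of \cite{Z1} in rank $r\geqslant3$. We also make no claim relating the Hitchin connection to the heat equation on $P$.

\section{Preliminaries}

Throughout the paper we put
$$n=(r^2-1)(g-1)=\dim\al{SU}_Y(r),\qquad m_0=(r-1)(g-1).$$

\subsection{The determinant bundle}
Fix a line bundle $\kappa$ of degree $g-1$ on $Y$, so that $\chi(F\otimes\kappa)=\deg F$ for every coherent sheaf $F$. For a flat family $\sr E$ of sheaves of degree zero put
$$\al D_{\sr E}=\det R\Gamma(Y,\sr E\otimes\kappa)^{-1}.$$
Scalar automorphisms of $\sr E$ act trivially on $\al D_{\sr E}$. Hence an element of $\al V_r(k)$ defines a section of $\al D_{\sr E}^k$ for any family of rank $r$ bundles whose determinant comes from the base. Recall that $\Pic(\sr{SU}_Y(r))=\bb Z\al D$ \cite{BL}.

For such a family over a smooth variety $P$ we write $\Theta=\al D_{\sr E}$, and we define $W_m\subset P$ as in the introduction. A point $x\in P$ is \emph{versal} if the Kodaira--Spencer map $T_xP\to H^1(Y,\End_0\sr E_x)$ is onto.

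\subsection{Coordinates at a graded sheaf}\label{chart}
Let $G=\bigoplus_{i\geqslant0}G_i$ be a graded coherent sheaf of rank $r$ with trivial determinant. It may have torsion. Choose an ample line bundle $A$ such that $G\otimes A$ is globally generated and has no $H^1$. Put $H_i=H^0(G_i\otimes A)$ and $H=\bigoplus H_i$.

Let $Q$ be the scheme of quotients $H\otimes A^{-1}\to F$, where $F$ has rank $r$ and trivial determinant, $H\to H^0(F\otimes A)$ is bijective and $H^1(F\otimes A)=0$. It is smooth, because $\Ext^2(F,F)=0$ and the trace $\Ext^1(F,F)\to H^1(\al O_Y)$ is onto.

The torus $\bb T$ that rescales the $H_i$ fixes the point $z\in Q$ defined by $G$. If $K_i$ is the kernel of $H_i\otimes A^{-1}\to G_i$, then $T_zQ$ is a $\bb T$-submodule of $\bigoplus_{i,j}\Hom(K_i,G_j)$. By Luna's theorem \cite{Lu}, there are a $\bb T$-stable affine neighbourhood $U$ of $z$ and an equivariant \'etale map $(U,z)\to(T_zQ,0)$ such that
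\begin{equation}\label{luna}
\al O(U)=\al O(T_zQ)\otimes_{\al O(T_zQ)^{\bb T}}\al O(U)^{\bb T}.
\end{equation}
By inverting an invariant function, we can make $U$ lie in any given $\bb T$-stable neighbourhood of $z$.

Choose linear coordinates on $T_zQ$ that are weight vectors, and view them as functions on $U$. For $i\neq j$, those on the summand $\Hom(K_i,G_j)$ are said to have \emph{type} $(i,j)$. The grading of $H$ induces a grading of $\al O(U)$, in which a coordinate of type $(i,j)$ has degree $i-j$. For $c\geqslant1$, let $U_c\subset U$ be the smooth subvariety where all coordinates of type $(i,j)$ with $i\geqslant c>j$ vanish.

\begin{lemm}\label{sub}
Every sheaf parameterized by the connected component of $U_c$ through $z$ has a subsheaf of degree $\sum_{i\geqslant c}\deg G_i$.
\end{lemm}
\begin{proof}
For $F\in Q$ let $F'\subset F$ be the image of $\bigoplus_{i\geqslant c}H_i\otimes A^{-1}$. Consider the one-parameter subgroup of $\bb T$ that rescales $\bigoplus_{i\geqslant c}H_i$, oriented so that the limit of $F$ in the Quot scheme is $F'\oplus F/F'$. By \eqref{luna}, $U_c$ is the locus of points of $U$ whose limit lies in $U$. The limit is a morphism from $U_c$ to the fixed locus. Over the fixed locus the universal sheaf is a sum of two flat families, so $\deg F'$ is locally constant on $U_c$.
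\end{proof}

\section{Multiplicities and descent}

In this section $\sr E$ is any family of rank $r$ bundles with trivial determinant, parameterized by a smooth connected variety $P$.

\subsection{Multiplicities of generalized theta functions}
The first statement is the usual weight argument along unstable strata (compare \cite{Te}).

\begin{prop}\label{necessary}
The pullback to $P$ of any $\vartheta\in\al V_r(k)$ has multiplicity at least $km$ at every point of $W_m$, for all $m\geqslant1$.
\end{prop}
\begin{proof}
Multiplicities do not decrease under pullback, so we may work on any smooth chart of the stack. Let $E$ have a subbundle $G_1$ of degree $m'\geqslant m$ and put $G_0=E/G_1$. Apply \S\ref{chart} to $G_0\oplus G_1$. Take $U$ so small that it parameterizes vector bundles and $\al D$ has a homogeneous generator on it.

This generator has degree $-\chi(G_1\otimes\kappa)=-m'$. So the invariant section $\vartheta$ is given by a function of degree $km'$. The only coordinates of positive degree are those of type $(1,0)$, and they have degree one. By \eqref{luna}, $\vartheta$ vanishes to order $km'$ along $U_1$.

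Finally, a splitting of $0\to H_1\to H^0(E\otimes A)\to H_0\to0$ makes $E$ a point of $Q$ with limit $z$, hence a point of $U_1$.
\end{proof}

\subsection{An estimate along arcs}
Put $\sr O=\bb C[[t]]$ and $\sr K=\bb C((t))$. We call $s\in H^0(P,\Theta^k)$ \emph{admissible} if it has multiplicity at least $km$ along $W_m$ for $1\leqslant m\leqslant m_0$.

The next proposition says that an admissible section stays regular when the family is modified along the special fiber of an arc. Its proof uses the two-sided Rees construction of \cite{AHH}, which performs all the elementary modifications of \cite{La} at once.

\begin{prop}\label{arc}
Let $s$ be admissible. Let $\gamma:\Spec\sr O\to P$ be an arc such that $\gamma(0)$ is versal and not in $W_{m_0+1}$. Put $\sr F=\gamma^*\sr E$, and let $\sr F'$ be a vector bundle on $Y_{\sr O}$ with an isomorphism $\sr F'_{\sr K}\cong\sr F_{\sr K}$. Then $\gamma^*s$ belongs to the lattice $\al D_{\sr F'}^k\subset\al D^k_{\sr F}\otimes\sr K$.
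\end{prop}
\begin{proof}
Multiplying $\sr F'$ by a power of $t$ does not change $\al D_{\sr F'}$, so we assume $\sr F\subset\sr F'$. For $i\in\bb Z$ put $\sr R_i=\sr F\cap t^i\sr F'$, and let $F^i$ be its image in $\sr F/t\sr F$.

The filtration of $\sr F'/\sr F$ by the kernels of the powers of $t$ has quotients $F^1,F^2,\dots$. Hence
$$\al D_{\sr F'}=t^w\al D_{\sr F},\qquad w=\sum_{c\geqslant1}\deg F^c.$$
We must therefore show that $\gamma^*s$ vanishes to order at least $kw$.

Let $S=\Spec\sr O[u,v]/(uv-t)$, with $\deg u=-1$ and $\deg v=1$. Then $\sr R=\bigoplus\sr R_i$ is a graded coherent sheaf on $Y\times S$, where $u$ acts by the inclusions $\sr R_i\subset\sr R_{i-1}$ and $v$ acts by multiplication by $t$. Its restriction to $\{u=1\}=\Spec\sr O$ is $\sr F$.

The operator $v$ is injective, $\sr R/v\sr R=\bigoplus F^i$, and $u$ is injective on this quotient. So $\sr R$ is flat over the origin, with fiber
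$$G=\bigoplus_{i\geqslant0}G_i,\qquad G_i=F^i/F^{i+1}.$$
The only $\bb G_m$-stable open neighbourhood of the origin is $S$, so $\sr R$ is flat over $S$. Its fibers have trivial determinant, since this holds generically.

Apply \S\ref{chart} to $G$. The graded module $H^0(\sr R\otimes A)$ is free. A homogeneous basis lifting a basis of $H$ gives a $\bb G_m$-equivariant map $\phi:S\to Q$ that sends the origin to $z$, and so has image in $U$.

For $i>j$, a coordinate of type $(i,j)$ pulls back to a function of degree $i-j$ on $S$, hence to a multiple of $v^{i-j}$. Thus
\begin{equation}\label{contact}
\text{a coordinate of type $(i,j)$ has order at least $i-j$ on the arc }t\mapsto\phi(1,t).
\end{equation}
Moreover, the line $\phi(u,0)$ joins $\phi(1,0)$ to $z$ inside each $U_c$.

Let $P'$ be the frame bundle of $H^0(\sr E_x\otimes A)$ over a neighbourhood of $\gamma(0)$. Our basis lifts $\gamma$ to an arc $\gamma'$ in $P'$, which the classifying map $P'\to Q$ sends to $\phi(1,t)$. This map is smooth at $\gamma'(0)$ by versality. So the coordinates of type $(i,j)$ with $i>j$ are part of a system of local parameters of $P'$ at $\gamma'(0)$. Expand $s$ in these parameters.

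We have $\deg F^c\leqslant m_0$ for all $c$. By Lemma \ref{sub} and admissibility, $s$ vanishes to order at least $k\deg F^c$ along the preimage of $U_c$ near $\gamma'(0)$. Consider a monomial of $s$, and let $e_{ij}$ be its degree in the coordinates of type $(i,j)$. Then
$$\sum_{i\geqslant c>j}e_{ij}\geqslant k\deg F^c\qquad\text{for every }c\geqslant1.$$
Summing over $c$ gives $\sum_{i>j}(i-j)e_{ij}\geqslant kw$. By \eqref{contact}, every monomial of $s$ has order at least $kw$ on $\gamma'$.
\end{proof}

\subsection{The descent theorem}

\begin{theo}\label{descent}
Assume that $P$ is projective, that $\Theta$ is ample, and that:
\begin{enumerate}
\item[(a)] there is a closed subset $\Sigma\subset P$ of codimension at least $n+2$ containing $W_{m_0+1}$ and all non-versal points;
\item[(b)] at some versal point the bundle is $M^{r-1}\oplus(M^{-1})^{\oplus(r-1)}$, where $M$ is a line bundle of degree at least $2g$.
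\end{enumerate}
Then the pullback identifies $\al V_r(k)$ with the space of admissible sections of $\Theta^k$.
\end{theo}
\begin{proof}
The classifying map $f:P\dashrightarrow\al{SU}_Y(r)$ is dominant by versality. So the pullback is injective, and its image is admissible by Proposition \ref{necessary}. Let $\al K$ be the function field of $\al{SU}_Y(r)$. Let $s$ be admissible and fix $0\neq\vartheta_0\in\al V_r(k)$.

\emph{Step 1. The function $s/f^*\vartheta_0$ is algebraic over $\al K$.} Let $E$ be a general stable bundle and $Z$ a component of $f^{-1}(E)$, which has codimension $n$ in $P$. On $Z$ the section $s$ is a regular function with values in the line $\al D_E^k$.

Let $Z'$ be the normalization of the closure of $Z$. By (a), a general point of any prime divisor of $Z'$ maps outside $\Sigma$. Take an arc transversal to the divisor at such a point. Its generic fiber is isomorphic to $E\otimes\sr K$, since $E$ is stable. Proposition \ref{arc} with $\sr F'=E\otimes\sr O$ shows that our function has no pole along the divisor.

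As $Z'$ is normal and projective, the function is constant. So $s/f^*\vartheta_0$ is constant on the components of the general fiber of $f$, as required.

\emph{Step 2. The field $\al K$ is algebraically closed in $\bb C(P)$.} Put $F=(M^{-1})^{\oplus(r-1)}$ and $\bb E=\Ext^1(M^{r-1},F)$. For stable $E$ with trivial determinant, $E\otimes M$ is globally generated. So a general map $F\to E$ embeds $F$ as a subbundle with quotient $M^{r-1}$, and $\bb E\dashrightarrow\al{SU}_Y(r)$ is dominant. Its fiber over $E$ is the image of a $\bb G_m$-torsor over an open subset of $\Hom(F,E)$, hence is irreducible. Therefore $\al K$ is algebraically closed in $\bb C(\bb E)$, and so in $\bb C(\bb E)((t))$.

By (b), the universal extension is induced, on a connected \'etale neighbourhood $\bb E'$ of $0\in\bb E$, by a map $\bb E'\to P$. Let $h\in\bb C(P)$ be algebraic over $\al K$. Since $P$ is normal, $h$ is regular on the preimage of a dense open subset of $\al{SU}_Y(r)$. So it pulls back to a root in $\bb C(\bb E')$ of its minimal polynomial.

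Expansion along the generic ray $t\mapsto te$ embeds $\bb C(\bb E')$ in $\bb C(\bb E)((t))$. This embedding is the identity on $\al K$, because $e$ and $te$ define isomorphic bundles. Hence the minimal polynomial of $h$ has a root in $\al K$, and $h\in\al K$.

\emph{Step 3. Regularity.} We now know that $s=f^*\vartheta$ for a rational section $\vartheta$ of $\al D^k$. Suppose that $\vartheta$ has a pole along a prime divisor of $\sr{SU}_Y(r)$. This divisor is the zero locus of some $\vartheta_1\in\al V_r(j)$ with $j>0$.

Since $s$ is regular and the family is versal on $P\smallsetminus\Sigma$, the section $f^*\vartheta_1$ has no zero there. As $\Sigma$ has codimension at least two, $\Theta^j$ is trivial. This contradicts ampleness.
\end{proof}

\section{Spectral curves}

Let $\ell=\deg\Delta$ be large and put $B=\bigoplus_{i=1}^rH^0(Y,\Delta^i)$. Let $b\in B$ have a smooth spectral curve $X$. By \cite{BNR}, the variety $P$ parameterizes the pairs $(E,\varphi)$ with $\det E\cong\al O_Y$ and $\varphi\in H^0(\End E\otimes\Delta)$ of characteristic polynomial $b$.

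We have $\pi_*\al O_X=\bigoplus_{i<r}\Delta^{-i}$. So $\pi^*$ is injective on $\Pic^0(Y)$, and $P$ is connected. The direct image of a Poincar\'e bundle is a family $\sr E$ on $P$, and $\al D_{\sr E}$ is the ample bundle $\Theta$. By Riemann--Roch,
$$\dim P+\dim B=n+\chi,\qquad\chi=\chi(\End E\otimes\Delta)=r^2(\ell+1-g).$$
Consequently, a locus of pairs of dimension at most $n+\chi-c$ meets the general $P$ in codimension at least $c$.

\begin{lemm}\label{unstable}
If $\ell\geqslant n+g+2$ and $b$ is general, then $W_{m_0+1}$ has codimension at least $n+2$ in $P$.
\end{lemm}
\begin{proof}
The Harder--Narasimhan stratum with ranks $r_i$ and slopes $\mu_1>\mu_2>\cdots$ has codimension $\sum_{i<j}r_ir_j(\mu_i-\mu_j+g-1)$ in $\sr{SU}_Y(r)$. A semistable bundle of rank $\rho$ and slope $\mu$ has at most $\rho\max(0,\mu+1)$ independent sections. So on this stratum Serre duality gives
$$h^1(\End E\otimes\Delta)\leqslant\sum_{i<j}r_ir_j\max(0,\mu_i-\mu_j+2g-1-\ell).$$
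The pairs over the stratum therefore have dimension at most $n+\chi-c$, where
$$c=\sum_{i<j}r_ir_j\min(\mu_i-\mu_j+g-1,\ \ell-g).$$

If one of the minima equals $\ell-g$, then $c\geqslant n+2$. Otherwise, note that on $W_{m_0+1}$ some step of the Harder--Narasimhan filtration has degree at least $m_0+1$. Let $\rho$ be its rank. The pairs $i<j$ separated by this step already give
$$c\geqslant r(m_0+1)+\rho(r-\rho)(g-1)\geqslant n+r.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We check the hypotheses of Theorem \ref{descent}. Fix $M$ of degree $2g$ and let $E_1$ be the bundle in (b). Consider the bounded family formed by $E_1$ and by the bundles with trivial determinant and no subsheaf of degree greater than $m_0$. For large $\ell$, all its members satisfy $H^1(\End E\otimes\Delta)=0$.

The Kodaira--Spencer map at $(E,\varphi)\in P$ is induced by the inclusion $\pi_*\al O_X\subset\End E$. If it is not onto, Serre duality gives a nonzero $\psi\in H^0(\End_0E\otimes K_Y)$ orthogonal to $\pi_*\al O_X$ for the trace form. In particular,
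\begin{equation}\label{critical}
\tr(\psi\varphi)=0.
\end{equation}

Choose a line bundle $A$ such that $\End E\otimes A$ is globally generated for all $E$ in our family. Given $\psi\neq0$, there is a map $A^{-1}\to\End E$ that pairs nontrivially with $\psi$. So \eqref{critical} imposes at least $h^0(\Delta\otimes A^{-1})$ linear conditions on $\varphi$. This number tends to infinity with $\ell$, while $h^0(\End_0E\otimes K_Y)$ is bounded.

Thus for large $\ell$, and for each $E$ in the family, the fields $\varphi$ that satisfy \eqref{critical} for some $\psi\neq0$ have codimension at least $n+2$. With Lemma \ref{unstable}, this proves (a).

For large $\ell$ the sections of $\End E_1\otimes\Delta$ generate $1$-jets. Having a singular spectral curve over a given point of $Y$ is a condition of codimension two on the $1$-jet of $\varphi$. Hence a general $\varphi$ on $E_1$ has a smooth spectral curve, and by the previous paragraph it defines a versal point.

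At this point the map from the stack of pairs to $\sr{SU}_Y(r)\times B$ is smooth. So the characteristic polynomials of such fields $\varphi$ on $E_1$ fill a dense open subset of $B$. This proves (b).
\end{proof}

\section{Double covers}

Now let $r=2$. Let $\pi:X\to Y$ be any double cover with $\deg\Delta=2d$ and $d\geqslant4g$, and let $\sigma$ be its involution. We have $\dim P=2d+g-1$, and the tangent space to $P$ at each point is $H^1(Y,\Delta^{-1})=H^0(K_Y\Delta)^*$.

\subsection{The Brill--Noether loci}
Let $1\leqslant j\leqslant d-1$ and put $m=d-j$. Define
$$S_j=\Big\{(p_1,\dots,p_{2j},\xi)\in X^{2j}\times\Pic^m(Y)\;\Big|\;\xi^2\cong\Delta\big(-\textstyle\sum\pi(p_i)\big)\Big\}.$$
This is an \'etale cover of $X^{2j}$ of degree $2^{2g}$. It is connected because $\pi_1(X)\to\pi_1(Y)$ is onto.

By adjunction, $W_m$ is the image of the map $S_j\to P$ given by $N=\pi^*\xi(\sum p_i)$. Likewise, $W_d$ is the set of special points. Moving $p_i$ gives the tangent direction defined by evaluating sections of $K_Y\Delta$ at $\pi(p_i)$. These directions are independent at a general point, so $\dim W_m=2j$.

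\begin{prop}\label{ranktwo}
The pullback identifies $\al V_2(k)$ with the space of admissible sections of $\Theta^k$.
\end{prop}
\begin{proof}
Here $n=3g-3$, and $W_{m_0+1}=W_g$ has codimension $3g-1=n+2$.

At a non-versal point $N$ there is a nonzero $\psi$ satisfying \eqref{critical}. Since $\psi$ and $\varphi$ are traceless of size two, they anticommute. So $\psi$ is a nonzero map $\sigma^*N\to N\otimes\pi^*K_Y$, and the line bundle $N^2\otimes\pi^*(K_Y\Delta^{-1})$, of degree $4g-4$, is effective. The non-versal locus thus has dimension at most $4g-4$, and hypothesis (a) of Theorem \ref{descent} holds.

As $\dim W_{2g}>4g-4$, the general point of $W_{2g}$ is versal. Its bundle is an extension of $\xi^{-1}$ by $\xi$ with $\deg\xi=2g$, and this extension splits. So (b) holds too.
\end{proof}

We shall use the following divisor classes on $S_j$. Fix $y_0\in Y$, and denote again by $\xi$ the Poincar\'e bundle on $Y\times S_j$, normalized to be trivial along $y_0$.
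\begin{itemize}
\item $\theta$ is the pullback of the theta polarization of $\Pic^m(Y)$. The direct image of $c_1(\xi)^2$ on $S_j$ is $-2\theta$.
\item $f$ is the class of $\al A=\al O(\sr D)|_{\{y_0\}\times S_j}$, where $\sr D=\sum\pi(p_i)$ is the universal divisor in $Y\times S_j$. We have $\al O(\sr D)\cong\xi^{-2}\otimes\Delta\otimes\al A$.
\item $\Gamma=\sum_{i<i'}\{p_i=\sigma p_{i'}\}$ and $\Lambda=\sum_{i<i'}\{p_i=p_{i'}\}$.
\end{itemize}

\begin{lemm}\label{class}
The pullback of $\Theta$ to $S_j$ is numerically equivalent to $mf+2\theta+\Gamma$.
\end{lemm}
\begin{proof}
The family $\sr E=\pi_*N$ on $Y\times S_j$ has determinant $\al A$. By Grothendieck--Riemann--Roch, $\Theta$ is the direct image of
$$c_2(\sr E)=c_2(\sr E\otimes\xi^{-1})+f\,c_1(\xi)-c_1(\xi)^2.$$
The map $\xi\to\sr E$ vanishes at $y$ exactly when $\sum p_i$ contains $\pi^{-1}(y)$. At a general such point its two components are, in local coordinates, $y-\pi(p_i)$ and $y-\pi(p_{i'})$. So the first term has direct image $\Gamma$. The other two give $mf$ and $2\theta$.
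\end{proof}

\subsection{Leading terms}
Let $0\neq s\in H^0(P,\Theta^k)$ have multiplicity at least $kd$ at the special points. Put $\mu_0=kd$. For $1\leqslant j\leqslant d-1$, let $\mu_j$ be the multiplicity of $s$ at the general point of $W_{d-j}$. Define the \emph{defects}
$$\delta_j=k(d-j)-\mu_j,$$
so that $\delta_0=0$. Our aim is to show that no defect is positive. To do so we differentiate $s$ along the loci $W_m$, in the spirit of \cite{EKL}.

Let $\al M$ be the bundle on $S_j$ with fibers $H^0(K_Y\xi^2)=H^1(\xi^{-2})^*$, and put
$$\beta_j=\delta_jf-(\delta_j-\delta_{j-1})\Gamma.$$

\begin{lemm}\label{leading}
There is a nonzero section $F$ of $\operatorname{Sym}^{\mu_j}\al M\otimes\al B$ on $S_j$, where $\al B$ is a line bundle of class $\beta_j+2k\theta$. If $j\leqslant d-2$, then $F$, as a form on $H^1(\xi^{-2})$, has multiplicity at least $\mu_{j+1}$ along the cone over $Y$.
\end{lemm}
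\begin{proof}
The Taylor term of order $\mu_j$ of $s$ is a nonzero section of $\Theta^k\otimes\operatorname{Sym}^{\mu_j}H^0(K_Y\Delta)$ on $S_j$. We use the following elementary fact: if a function has multiplicity at least $\mu$ along a smooth branch through a point, then its leading form at this point has multiplicity at least $\mu$ along the tangent line of the branch.

Apply this to the branches obtained by moving one $p_i$. The Taylor term is then invariant under translation in the corresponding directions. So it takes values in the $\mu_j$-th symmetric power of the subbundle $H^0(K_Y\Delta(-\sr D))=\al M\otimes\al A^{-1}$.

Its coefficients are derivatives of $s$ of order $\mu_j$, and $\Gamma$ maps to $W_{m+1}$. So they vanish along $\Gamma$ to order at least $\mu_{j-1}-\mu_j$. Removing this factor gives $F$. By Lemma \ref{class}, the class of $\al B$ is
$$k(mf+2\theta+\Gamma)-\mu_jf-(\mu_{j-1}-\mu_j)\Gamma=\beta_j+2k\theta.$$

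Finally, take a general $p_0\in X$ and write
$$N=\pi^*\big(\xi(-\pi p_0)\big)\Big(\sum p_i+p_0+\sigma p_0\Big).$$
Moving $p_0$ while keeping $\sigma p_0$ fixed gives a branch in $W_{m-1}$ through $N$, whose tangent direction is evaluation at $\pi(p_0)$. The same fact gives the last assertion.
\end{proof}

The next step is the correspondence between extensions and pairs used in \cite{Be,Th}.

\begin{lemm}\label{pairs}
Let $j\leqslant g$ and put $a=2m(\delta_{j+1}-\delta_j)+2\delta_j$. Then $a\geqslant0$. Moreover, for some stable $E\in\al{SU}_Y(2)$ there is a nonzero section $G$ of $\operatorname{Sym}^a\al W^*\otimes\al B'$ on $S_j$, where $\al W$ has fibers $H^0(E\otimes\xi)$ and the line bundle $\al B'$ has class $\beta_j-2(\delta_{j+1}-\delta_j)\theta$.
\end{lemm}
\begin{proof}
A nowhere vanishing $v\in H^0(E\otimes\xi)$ defines an extension $0\to\xi^{-1}\to E\to\xi\to0$. Its class $e(v)\in H^1(\xi^{-2})$ is homogeneous of degree $-2$ in $v$. Since $m\geqslant3g$, the general extension is stable, as in Step 2 of Theorem \ref{descent}. So we can choose $E$ stable such that $F(e(v))$ is not identically zero.

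Let $\zeta$ be the hyperplane class on the bundle of lines $\bb P(\al W)$. The sections $v$ that have a zero form an irreducible divisor $\al R$. Its class is the direct image of $(c_1(\xi)+\zeta)^2$, namely $2m\zeta-2\theta$.

Near a general point of $\al R$, and near the zero of $v$ on $Y$, we can write $v=(y-\alpha,\rho)$ in a suitable frame. Here $\alpha$ and $\rho$ are functions on $\bb P(\al W)$, and $\rho$ is an equation of $\al R$. The two local splittings $(0,1/(y-\alpha))$ and $(-1/\rho,0)$ differ by $v/(\rho(y-\alpha))$. Thus $\rho\,e(v)$ is regular, and along $\al R$ it lies on the cone over $Y$.

By Lemma \ref{leading}, the pole of $F(e(v))$ along $\al R$ has order at most $\mu_j-\mu_{j+1}=k+\delta_{j+1}-\delta_j$. We obtain a nonzero section on $\bb P(\al W)$ of a line bundle of class
$$\beta_j+2k\theta-2\mu_j\zeta+(\mu_j-\mu_{j+1})(2m\zeta-2\theta)=a\zeta+\beta_j-2(\delta_{j+1}-\delta_j)\theta.\qedhere$$
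\end{proof}

The level $k$ has disappeared from these classes. This is why $d_0$ does not depend on $k$.

\subsection{Slopes of Picard bundles}
We need a lower bound for the slopes of $\al W$. We use the semipositivity theorem in the following form \cite{Mo}: if $p:Z\to T$ is a smooth morphism of smooth projective varieties and $\al L$ is a nef and $p$-ample line bundle, then $p_*(K_{Z/T}\otimes\al L)$ is nef. The proof of nefness below follows Vojta \cite{Vo}.

\begin{lemm}\label{slope}
Let $T\to S_j$ be a map from a smooth connected projective curve, and put $\tau=\theta\cdot T$. If $m\geqslant2g+(g-1)\tau$, then
$$\mu_{\min}(\al W|_T)\geqslant-\frac{\tau}{m-2g+1}.$$
\end{lemm}
\begin{proof}
Put $m'=m-2g+1$ and $c=\tau/m'$, so that $c(g-1)\leqslant1$. On $Y\times T$, let $h$ and $h'$ be the classes of $\{y\}\times T$ and $Y\times\{t\}$. We have $c_1(\xi)=mh+\eta$, with $\eta$ orthogonal to $h$ and $h'$, and $\eta^2=-2\tau$. We claim that
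$$\al L=c_1(\xi)-K_Y+ch'=(m'+1)h+ch'+\eta$$
is nef.

It is nonnegative on the fibers of both projections. Any other irreducible curve has class $C=\alpha h+\beta h'+\gamma$, with $\alpha,\beta\geqslant1$ and $\gamma$ orthogonal to $h$ and $h'$. Adjunction and the Riemann--Hurwitz formula for $C\to T$ give $C^2\geqslant-(2g-2)\beta$, that is, $-\gamma^2\leqslant2\beta(\alpha+g-1)$. By the Hodge index theorem,
$$|\eta\cdot\gamma|\leqslant2\sqrt{\tau\beta(\alpha+g-1)}\leqslant m'\beta+c(\alpha+g-1)\leqslant(m'+1)\beta+c\alpha.$$
So $\al L\cdot C\geqslant0$, which proves the claim.

After a finite base change, $ch'$ is the class of a line bundle $\al C$ on $T$. On the bundle $\bb P(E)$ of quotient lines of $E$, the bundle $\al O(1)$ is nef, as $E$ is semistable of degree zero. Apply the semipositivity theorem to $\bb P(E)\times T\to T$ and the line bundle $\al O(3)\otimes\xi\otimes K_Y^{-1}\otimes\al C$. It shows that $\al W|_T\otimes\al C$ is nef.
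\end{proof}

\subsection{Proof of Theorem \ref{main2}}
At a special point we have $\pi_*\pi^*\xi=\xi\oplus\xi^{-1}$ with $\deg\xi=d$. So the condition is necessary by Proposition \ref{necessary}.

Conversely, let $s$ be as above. By Proposition \ref{ranktwo}, it suffices to show that all the numbers $\delta_j^+=\max(\delta_j,0)$ vanish. Put
$$\delta=\max_{j\leqslant g+1}\delta_j^+.$$

\emph{The case $j\geqslant g+1$.} Fix a general $\xi\in\Pic^m(Y)$ and a general pencil in the very ample system $|\Delta\xi^{-2}|$. Let $T\subset X^{2j}\times\{\xi\}$ be its preimage under the map $X^{2j}\to\operatorname{Sym}^{2j}Y$, and let $e$ be the degree of this map.

We have $\theta\cdot T=0$ and $f\cdot T=e$. The pencil meets the discriminant in $4j+2g-2$ points. The discriminant pulls back to $2(\Gamma+\Lambda)$, and $\Gamma\cdot T=\Lambda\cdot T$ by symmetry. Hence $\Gamma\cdot T=e(2j+g-1)/2$.

The bundle $\al M$ is trivial on $T$, and $F$ is nonzero on each component of $T$. So $\beta_j\cdot T\geqslant0$, that is, $(2j+g-3)\delta_j\leqslant(2j+g-1)\delta_{j-1}$. In particular,
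\begin{equation}\label{large}
\delta_j^+\leqslant3\delta_{j-1}^+\qquad(g+1\leqslant j\leqslant d-1).
\end{equation}

\emph{An inequality for $j\leqslant g$.} Assume $\delta_j>0$. Suppose that $G$ vanishes to order at least $\nu$ along $\Lambda$. Let $T$ be a curve in $S_j$ such that the resulting section of $\operatorname{Sym}^a\al W^*\otimes\al B'(-\nu\Lambda)$ is nonzero on each component of $T$.

For the curves used below, $\tau=\theta\cdot T$ is bounded in terms of $g$. So Lemma \ref{slope} applies to the normalizations of their components when $d$ is large. Since $\mu_{\max}(\operatorname{Sym}^a\al W^*)=-a\,\mu_{\min}(\al W)$, we get
\begin{align*}
(\beta_j-\nu\Lambda)\cdot T&\geqslant2\tau(\delta_{j+1}-\delta_j)-\frac{a\tau}{m-2g+1}\\
&=-\frac{2\tau\big((2g-1)\delta_{j+1}-(2g-2)\delta_j\big)}{m-2g+1}.
\end{align*}
Therefore
\begin{equation}\label{basic}
(\beta_j-\nu\Lambda)\cdot T\geqslant-\varepsilon\delta,
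\end{equation}
where $\varepsilon>0$ depends only on $g$ and $d$, and tends to $0$ as $d\to\infty$.

\emph{The case $2\leqslant j\leqslant g$.} Take $\nu=0$. Let $T$ be the curve on which $p_2,\dots,p_{2j}$ are fixed and general. Up to the common factor $2^{2g}$, we have
$$f\cdot T=2,\qquad\Gamma\cdot T=2j-1,\qquad\theta\cdot T=g/2.$$
If $\delta_j>0$, then \eqref{basic} gives $(2j-3)\delta_j\leqslant(2j-1)\delta_{j-1}+\varepsilon\delta$. Hence
\begin{equation}\label{middle}
\delta_j^+\leqslant3\delta_{j-1}^++\varepsilon\delta\qquad(2\leqslant j\leqslant g).
\end{equation}

\emph{The case $j=1$.} Assume $\delta_1>0$. Here $\beta_1=\delta_1(f-\Gamma)$, and $\Lambda$ is a disjoint union of $2^{2g}$ copies of $X$. Let $\nu$ be the smallest order of vanishing of $G$ along these copies, and let $T$ be a copy where it is attained. Then
$$f\cdot T=4,\quad\Gamma\cdot T=4d,\quad\Lambda\cdot T=-(4d+4g-4),\quad\theta\cdot T=2g.$$
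By \eqref{basic}, $(4d+4g-4)\nu\geqslant(4d-4)\delta_1-\varepsilon\delta$. As $d\geqslant4g$, it follows that
\begin{equation}\label{nu}
\nu\geqslant\tfrac23\delta_1-\varepsilon\delta.
\end{equation}

Next choose a line bundle $A$ of degree $2g+1$ on $Y$, and let $\Lambda_Y\subset Y\times Y$ be the diagonal. Since $A$ is very ample, $(A\boxtimes A)(-\Lambda_Y)$ is globally generated. A general member of this system has degree $2g$ over each factor and meets $\Lambda_Y$ in $6g$ points.

Let $T$ now be the preimage of such a member in $S_1$. Then $\theta\cdot T$ depends only on $g$, and up to the common factor $2^{2g}$ we have
$$f\cdot T=16g,\qquad\Gamma\cdot T=\Lambda\cdot T=12g.$$
By \eqref{basic}, $4g\delta_1-12g\nu\geqslant-\varepsilon\delta$. With \eqref{nu}, this gives
\begin{equation}\label{first}
\delta_1^+\leqslant4\varepsilon\delta.
\end{equation}

\emph{Conclusion.} The inequalities \eqref{first}, \eqref{middle} and \eqref{large} give $\delta\leqslant5\cdot3^g\varepsilon\delta$. Choose $d_0$ such that the estimates above hold and $5\cdot3^g\varepsilon<1$ for all $d\geqslant d_0$. Then $\delta=0$, and \eqref{large} shows that $\delta_j^+=0$ for all $j$. So $s$ is admissible, and it comes from $\al V_2(k)$ by Proposition \ref{ranktwo}.\qed

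\end{document}
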